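# The Field of a Shell in the $c=1$ Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natsuume and Polchinski extracted the gravitational field of a tachyon pulse from the $c=1$ matrix model, at third order in the tachyon and for a distant probe. We find the scattering at every order and every separation, and prove two things about it. First, a tachyon that leads $N-1$ others by more than $2\sqrt{\alpha'}\ln(N-1)$ is insensitive to their mass and to all their nonlinear charges. The constant is sharp, and it is changed neither by the tachyon background nor by string loops of any genus. Second, the static and decaying fields that a classical pulse leaves behind determine the pulse uniquely. We also give the exchange of every higher string field at third order, with two-sided error bounds, and show that the sum over these fields always diverges.

## 0. An Aside on Shells

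Newton's theorem on shells has two halves. A test body inside a shell feels nothing, and a test body outside feels only the total mass. Two-dimensional string theory is a good place to ask what becomes of these statements for extended objects. Its one propagating field is massless, so a pulse sent toward strong coupling is a null shell. A probe sent before the pulse is inside the shell, and a probe sent after it is outside. Both experiments are on shell, so neither depends on a choice of gauge or of string field.

One might expect the first half to fail, since strings have no sharp edge, and the second to survive with small corrections. What happens is closer to the reverse. The first half survives, with a margin that is finite at each order and can be computed exactly. The second fails as completely as it can, because the exterior field records the entire pulse.

## 1. Introduction

Natsuume and Polchinski [1] explained how free fermions can gravitate. The string tachyon differs from the collective field of the matrix model by leg factors [2], which give each pulse an exponential tail at early times. They sent a probe $S_{\rm pr}$ long after a pulse $S_+$. At tree level and third order, the early part of the outgoing wave was
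$$
S_-\simeq\frac{e^{2x^+}}{2}\left[\int\! dv\,e^{-v}S_+^2\int\! du\,e^{-u}S_{\rm pr}-\int\! dv\,\dot S_+^2\int\! du\,e^{-2u}S_{\rm pr}\right]. \tag{1}
$$
The first term is tachyon exchange. The second is gravity, sourced by the mass $M=\int\dot S_+^2$.

Polchinski [3] then expressed such tails through the conserved $W_\infty$ charges, and Dhar, Mandal and Wadia [4] wrote the classical scattering as a single Bessel integral. Karczmarek and Wang [5] carried the comparison with dilaton gravity into the bulk, again through third order and with the same two terms. Karczmarek, Maldacena and Strominger [6] studied collapsing shells. To our knowledge, neither the range of the interaction nor the information content of the exterior field has been determined.

The mechanism behind (1) raises a puzzle. Suppose the probe is sent first. However early it goes, the tail of the pulse reaches back over it, and the matrix model interaction acts wherever the two overlap. The probe would then seem to feel a shell that has not yet arrived. The overlap is exponentially small, but so is gravity itself.

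We will see that the overlap integral cancels identically beyond a finite separation. The reason is that the leg factor is a Fourier transform in an auxiliary plane, where the interaction becomes the condition that a polygon should close.

Sections 2 and 3 put the amplitudes of all genera in this form. Section 4 treats the inside of the shell and Section 5 the outside. Section 6 recovers the pulse from its exterior field, and Section 7 compares with field theory. Our input is the perturbative matrix model with its standard leg factors.

## 2. Review of the Scattering Problem

We use the conventions of [1], with $\alpha'=1$, $x^\pm=t\pm\phi$, and weak coupling at $\phi\to-\infty$. The incoming wave is $S_+(u)$, where $u=x^-$, and the outgoing wave is $S_-(x^+)$. A *pulse* is a real smooth function which, with all its derivatives, falls faster than any exponential of $|u|$. This includes Gaussian packets and packets of compact support. Set
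$$
X=e^{x^+},\qquad Y=e^{-u},\qquad s=-\sqrt2\,S_+,\qquad s_{\rm out}=-\sqrt2\,S_- . \tag{2}
$$
An incoming and an outgoing ray cross where $e^{2\phi}=XY$. We write $\hat f(w)=\int du\,e^{-wu}f(u)$, so that $w=i\omega$.

Let the incoming Fermi surface lie at depth $\mu+\eta(u)$ below the top of the barrier. We measure energy so that $\mu^{-1}=\sqrt{8\pi}\,g_s$, and in these units $\hbar=(2\pi)^{-1/2}$. After constant time shifts are absorbed, the leg factors and the classical solution of [1,7] read
$$
\hat\eta(w)=\frac{\Gamma(1-w)}{\Gamma(w)}\,\hat s(w),\qquad \hat s_{\rm out}(w)=\frac{\Gamma(-w)}{\Gamma(1+w)}\,\hat\eta_{\rm out}(w), \tag{3}
$$
$$
\hat\eta_{\rm out}(w)=\sum_{N\ge1}\frac{\partial_\mu^{N-1}\mu^w}{N!}\int du\,e^{-wu}\eta(u)^N . \tag{4}
$$

To include loops, take the coherent state with profile $\eta$, and let $\eta_{\rm out}$ be the expectation value of the outgoing field. We need the free-fermion result of [8] in a convenient form.

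A fermion of depth $E$ is reflected with a phase $R(E)\propto[\Gamma(\frac12+iE/\hbar)/\Gamma(\frac12-iE/\hbar)]^{1/2}$. The outgoing density mode therefore has Weyl symbol $e^{-wu}f_w(E)$, where $f_w(E)=R(E+\hbar\omega/2)R^*(E-\hbar\omega/2)$. The asymptotic expansion of a ratio of gamma functions [9] gives, to all orders in $\hbar$,
$$
f_w(E)=\left[\frac{\hbar\partial_E/2}{\sin(\hbar\partial_E/2)}\right]^{w+1}E^w .
$$
In the coherent state, the density matrix of the sea between the points $u\pm v/2$ is multiplied by $\exp(\frac i\hbar\int_{u-v/2}^{u+v/2}\eta)$. Acting on the sea, $v=-i\hbar\partial_\mu$. Hence
$$
\hat\eta_{\rm out}(w)=\int du\,e^{-wu}\left\{\exp\left[\frac{2\sin(\hbar\partial_u\partial_\mu/2)}{\hbar\partial_u}\,\eta(u)\right]-1\right\}\partial_\mu^{-1}f_w(\mu), \tag{5}
$$
where $\partial_u$ acts only on the $\eta$ beside it. Define polynomials $P_g$ by
$$
\left[\frac{z/2}{\sin(z/2)}\right]^{w+1}\prod_{j=1}^N\frac{\sin(w_jz/2)}{w_jz/2}=\sum_{g\ge0}z^{2g}P_g(w_1,\dots,w_N),\qquad w=\sum_jw_j . \tag{6}
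$$
Then $P_0=1$ gives back (4), and $P_1=(1+w-\sum_j w_j^2)/24$ gives the one-loop amplitudes tested on the worldsheet in [10].

Now send in $N$ pulses. By (3) and (5), the genus $g$ part of $s_{\rm out}$ that is linear in each of them is
$$
\mathcal A_{N,g}(X)=\hbar^{2g}\!\int\!\frac{dw}{2\pi i}\,X^w\mu^{w-n}\frac{\Gamma(-w)}{\Gamma(1+w-n)}\int\! du\,e^{-wu}P_g(\partial_1,\dots,\partial_N)\,\eta_1\cdots\eta_N , \tag{7}
$$
with $n=N-1+2g$. Here $\partial_j$ differentiates $\eta_j$. The integrand is regular at $w=0$, and we take the contour along ${\rm Re}\,w=-\frac18$. For a single pulse, $s_{\rm out}=\sum\mathcal A_{N,g}/N!$.

All we will use about $P_g$ is that it is a polynomial. Since (3) commutes with $\partial_u$, it merely replaces the incoming pulses by their derivatives, and this does not enlarge their supports.

## 3. The Leg Factor as a Fourier Transform

Let
$$
j_n(z)=\sum_{a\ge0}\frac{(-z)^a}{a!\,(a+n)!},
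$$
so that $j_0(z)=J_0(2\sqrt z)$. These functions obey $j_n'=-j_{n+1}$ and $(z^nj_n)'=z^{n-1}j_{n-1}$, and $|j_n(z)|\le1/n!$ for $z\ge0$. The integral
$$
\int_0^\infty dz\,z^{-w-1}j_0(z)=\frac{\Gamma(-w)}{\Gamma(1+w)} \tag{8}
$$
converges absolutely for $-\frac14<{\rm Re}\,w<0$. With $y=e^u$ on the matrix model side, the first of eqs. (3) is therefore
$$
\eta=y\,h(y),\qquad h(y)=\int_0^\infty dY\,j_0(yY)\,s(Y). \tag{9}
$$
This Hankel transform is unitary and is its own inverse. If we put $Y=|\zeta|^2$ and $y=|k|^2$ with $\zeta,k\in\mathbb R^2$, it becomes
$$
h(|k|^2)=\frac1\pi\int d^2\zeta\,e^{2ik\cdot\zeta}s(|\zeta|^2). \tag{10}
$$
Early times are large circles in the $\zeta$ plane.

A pulse is a Schwartz function of $\zeta$ that vanishes to all orders at the origin. So $h$ is a Schwartz function on $y\ge0$, with Taylor series
$$
h(y)\sim\sum_a\frac{(-y)^a}{a!^2}\,\sigma_a,\qquad \sigma_a=\int dY\,Y^as=\hat s(a+1). \tag{11}
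$$
We call the $\sigma_a$ *one-particle moments*.

The inner integral in (7) is a finite sum of terms of the form
$$
I(w)=\int_0^\infty dy\,y^{N-1-w}h_1\cdots h_N . \tag{12}
$$
This function is meromorphic and falls faster than any power along vertical lines. It has at most simple poles, at $w=N,N+1,\dots$. The ratio of gamma functions in (7) grows at most like a power, and has simple poles at $w=n,n+1,\dots$. Moving the contour to the right gives the *early-time expansion* of $\mathcal A_{N,g}$, an asymptotic series in $X^m$ and $X^m\ln X$.

Only the sphere has a pole at $w=N-1$. The leading term at order $N$ is thus
$$
s^{(N)}_{\rm out}=\frac{(-X)^{N-1}}{N!\,(N-1)!}\int_0^\infty dy\,h^N+O(X^N\ln X), \tag{13}
$$
and it receives no correction from $\mu$ or from any genus. This term is the bulk amplitude.

To evaluate it, let $\zeta_j$ have length $\sqrt{Y_j}$ and a uniformly random direction, and let brackets denote the average over directions. Since $j_0(yY_j)=\langle e^{2ik\cdot\zeta_j}\rangle$, we have
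$$
\prod_{j<N}j_0(yY_j)=\big\langle j_0(y|\zeta_1+\dots+\zeta_{N-1}|^2)\big\rangle .
$$
Multiplying by $h_N$ and inverting (9) gives
$$
\int dy\,h_1\cdots h_N=\int\prod_{j<N}dY_j\,s_j(Y_j)\,\big\langle s_N(|\zeta_1+\dots+\zeta_{N-1}|^2)\big\rangle . \tag{14}
$$
This is Kluyver's formula for a random walk in the plane [11]. It says that the bulk amplitude is an integral over closed polygons with sides $e^{-u_j/2}$.

For $N=2$ the two sides must be equal, and we recover the local cubic vertex. For $N=3$ the angular average is elementary, and
$$
S_-^{(3)}\simeq\frac{e^{2x^+}}{24\pi}\int\frac{\prod_{j=1}^3du_j\,e^{-u_j}S_+(u_j)}{\Delta(e^{-u_1/2},e^{-u_2/2},e^{-u_3/2})} . \tag{15}
$$
Here $\Delta$ is the area of the triangle with the given sides, and the integrand is zero when there is no such triangle. Equation (15) contains tachyon exchange, gravity, all higher fields and all contact terms, at any separation.

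We will also need the classical solution at finite $\mu$ and finite amplitude. By (7) and (8), its $N$th term is $\frac1{N!}\int du\,\eta^N\partial_\mu^{N-1}j_0(\mu X/y)$. The bound on $j_n$ allows us to sum these terms under the integral, which gives the formula of [4],
$$
s_{\rm out}(X)=\int_0^\infty dy\int_{\mu/y}^{\mu/y+h(y)}dp\;j_0(Xp). \tag{16}
$$
When $\mu+\eta>0$, this is the motion of the Fermi liquid. Otherwise part of the sea crosses the barrier, and we mean by (16) only the sum of the tree amplitudes.

Add a weak probe $s_{\rm pr}$. The pulse changes the scattering of the probe by $\int dY\,F(X,Y)\,s_{\rm pr}(Y)$, where
$$
F(X,Y)=\int_0^\infty dy\,\big[j_0(\mu X/y+Xh)-j_0(\mu X/y)\big]\,j_0(yY). \tag{17}
$$
This kernel is what we mean by the field of the shell. Its bulk part, obtained by letting $\mu\to0$, is
$$
F_{\rm bulk}=\sum_{n\ge1}\frac{(-X)^n}{n!^2}F_n(Y),\qquad F_n(Y)=\int dy\,h^nj_0(yY). \tag{18}
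$$

## 4. Inside the Shell

No side of a polygon can be longer than the sum of the others. By (14), a sufficiently early probe therefore has no bulk interaction with a later pulse. The background and the loops require more care, because the probe can scatter from the vacuum and the resulting wave can meet the pulse. The precise statement is as follows.

*Let $N\ge2$. Suppose that $s_2,\dots,s_N$ vanish for $u<u_0$, and that $s_1$ vanishes for $u>u_0-T$, where*
$$
T>2\ln(N-1).
$$
*Then the bulk amplitude is zero. Moreover, in every genus, each coefficient in the early-time expansion of $\mathcal A_{N,g}$ is a finite sum of products of one-particle moments, one moment for each pulse. The moment of the first pulse may contain an additional factor of $\ln Y$. For $N\ge3$ the constant $2\ln(N-1)$ cannot be lowered.*

By the remark at the end of Section 2, it is enough to study the integral (12). Put $r=e^{-u_0/2}$ and $G=h_2\cdots h_N$. The later pulses are supported in the disc $|\zeta|\le r$. Hence $G$ is entire in $y$, and (10) gives
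$$
|G(k\cdot k)|\le C\,e^{2(N-1)r|{\rm Im}\,k|},\qquad k\in\mathbb C^2 .
$$
For an integer $\ell\ge0$, split off the first $\ell$ terms of the Taylor series:
$$
G(y)=\sum_{a<\ell}G_ay^a+y^\ell\,\widetilde G(y). \tag{19}
$$
The remainder $\widetilde G$ is entire. Where $|k\cdot k|\ge1$, it obeys the same bound as $G$ up to a power of $1+|k|$. Where $|k\cdot k|\le1$, it is bounded.

The Paley–Wiener–Schwartz theorem [12] states that an entire function with such a bound is the Fourier transform of a distribution supported in the disc $|\zeta|\le(N-1)r$. The first pulse is supported in $|\zeta|\ge e^{T/2}r$, which lies strictly outside this disc. Parseval's identity then gives
$$
\int_0^\infty dy\,h_1\widetilde G=0\qquad\text{for every }\ell\ge0 . \tag{20}
$$
The case $\ell=0$ is the vanishing of the bulk amplitude.

Now consider the pole of the integrand of (7) at $w=N-1+\ell$. Inserting (19) in (12),
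$$
I(w)=\sum_{a<\ell}G_a\,\hat\eta_1(w-N+1-a)+\int_0^\infty dy\,y^{N-1+\ell-w}h_1\widetilde G . \tag{21}
$$
The last integral is analytic near the pole, and by (20) it vanishes there. The gamma functions in (7) have at most a simple pole, so this integral contributes nothing to the residue.

In the remaining finite sum, (11) shows that each $G_a$ is a finite sum of products of moments of $s_2,\dots,s_N$. By (3), $\hat\eta_1$ has at most a simple pole at the positive integer $\ell-a$. The residue therefore involves the first pulse only through $\hat s_1(\ell-a)$ and $\hat s_1'(\ell-a)$. These are a one-particle moment and the same moment with a factor of $\ln Y$. This proves the factorization.

For sharpness, let $0\le T<2\ln(N-1)$. Take $s_2,\dots,s_N$ to be narrow nonnegative bumps just after $u_0$, and $s_1$ to be one just before $u_0-T$. A polygon with one side $e^{T/2}r$ and $N-1$ sides $r$ can close, so (14) is strictly positive.

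Factorization fails in this range as well. A finite sum of products of moments has a real-analytic kernel. Such a kernel cannot vanish at large separation and be nonzero at smaller separation. This completes the proof.

The factorized terms have a natural reading. The first tachyon scatters from the condensate or from a loop tadpole, and the later tachyons then scatter one at a time from the field so produced. The mass of the later pulse is a quadratic form of infinite rank, so it is not a finite sum of such products. Neither it nor any other nonlinear charge of that pulse appears.

The range grows with $N$, so after summing over orders the interior field is no longer exactly zero. It is, however, very small. Let $A=\int|s|\,dY$, which bounds $|h|$, and let $q_0=\int s^2dY=\int h^2dy$. Then
$$
|F_n(Y)|\le q_0A^{n-2},\qquad n\ge2 . \tag{22}
$$
If the probe precedes the front of the pulse by $T>0$, only terms with $n\ge e^{T/2}$ survive in (18). Let $\nu$ be the least such integer. Using $(\nu+a)!\ge\nu!\,a!$, we find
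$$
|F_{\rm bulk}(X,Y)|\le\frac{q_0}{A^2}\,\frac{(AX)^\nu}{\nu!^2}\,e^{AX}. \tag{23}
$$
At fixed $X$ this falls doubly exponentially in $T$, whatever the amplitude of the pulse.

## 5. Outside the Shell

A late probe has small $Y$, so we expand $j_0(yY)$ in (18). At third order the coefficients are $q_m=\int dy\,y^mh^2$.

These are integrals of local densities of the string tachyon. Regard $\zeta$ and $k$ as complex numbers. Multiplication by $k^m$ is then the Fourier transform of $\partial_{\bar\zeta}^m$, up to a phase, and $\partial_{\bar\zeta}^ms=\zeta^m\partial_Y^ms$. Plancherel's theorem gives
$$
q_m=\int dY\,Y^m(\partial_Y^ms)^2=2\int dv\,e^{(m-1)v}\big[\partial_v(\partial_v+1)\cdots(\partial_v+m-1)S_+\big]^2 . \tag{24}
$$
In particular $q_1=2M$. The third-order bulk wave linear in the probe is $\frac14X^2\int dY\,F_2\,S_{\rm pr}$, and its expansion for a late probe is
$$
S_-\sim\frac{e^{2x^+}}4\sum_{m\ge0}\frac{(-1)^mq_m}{m!^2}\int du\,e^{-(m+1)u}S_{\rm pr}(u). \tag{25}
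$$
The terms $m=0,1$ reproduce (1), including its coefficients. The rest are the higher string fields. The series has three properties.

*It brackets the exact answer at every separation.* We have $j_0(z)=\langle\cos(2\sqrt z\cos\theta)\rangle$. The Taylor remainder of the cosine always has the sign of the first omitted term and is no larger than that term. Since $h^2\ge0$, it follows that for every $L\ge1$ and $Y\ge0$,
$$
0\le(-1)^L\Big[F_2(Y)-\sum_{m<L}\frac{(-Y)^mq_m}{m!^2}\Big]\le\frac{Y^Lq_L}{L!^2}. \tag{26}
$$
The kernel in (1) is thus a lower bound on $F_2$, with error at most $q_2Y^2/4$.

*It diverges for every nonzero pulse.* Suppose the series for $F_2$ converged at some $Y>0$. It would converge absolutely at smaller $Y$, so that $\int dy\,h^2I_0(2\sqrt{yY})<\infty$. Then $e^{c|k|}h$ would be square integrable for some $c>0$, and $s(|\zeta|^2)$ would be real analytic in the plane. But $s$ vanishes to all orders at $\zeta=0$, so it would vanish identically.

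*The exact kernel never exceeds tachyon exchange alone.* This is (22) with $n=2$, namely $|F_2|\le q_0$. The bound does not involve the mass.

Consider, for example, a packet of unit width near $v=0$ with carrier frequency $\omega\gg1$. Then $q_0\sim q_1/\omega^2$ and $q_2\sim\omega^2q_1$. By (26), the gravitational term is the leading correction to tachyon exchange once $Y\ll\omega^{-2}$. For $Y\gg\omega^{-2}$ it would violate $|F_2|\le q_0$, so the other contributions must cancel it. The gravitational field of a hard pulse therefore appears only at a time of about $2\ln\omega$ behind the pulse.

Higher orders work in the same way:
$$
F_n(Y)\sim\sum_m\frac{(-Y)^m}{m!^2}\,q_{n,m},\qquad q_{n,m}=\int dy\,y^mh^n . \tag{27}
$$
After $L$ terms the error is at most $Y^L L!^{-2}\int dy\,y^L|h|^n$. Up to normalization, the $q_{n,m}$ are the $W_\infty$ charges of [3] at $\mu=0$.

Including the measure $dY=Y\,du$, the charge $q_{n,m}$ multiplies
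$$
e^{nx^+-(m+1)x^-}=e^{(n+m+1)\phi}\,e^{(n-m-1)t}.
$$
The terms with $m<n-1$ grow with time at fixed $\phi$, as the precursor of the reflected wave does. Those with $m=n-1$ are static, like the metric, and those with $m>n-1$ decay. We call the last two kinds the *hair* of the pulse.

## 6. Recovering the Pulse

We first show that the hair can be read from the scattering at finite $\mu$ and finite amplitude. Let $W(X,y)$ denote the square bracket in (17). For $a\ge1$,
$$
\partial_X^aW=(-1)^a\int_{\mu/y}^{\mu/y+h}dp\;p^{a-1}j_{a-1}(Xp). \tag{28}
$$
For $0\le X\le1$ this is bounded by $e^A|h|\,(A+\mu/y)^{a-1}$.

Taking $m$ derivatives of (17) at $Y=0$ brings down a factor $(-y)^m/m!$. If $m\ge n-1$, this factor makes the bound integrable for all $a\le n$. We may then differentiate $n$ times in $X$ under the integral, and obtain
$$
\partial_X^n\partial_Y^mF\big|_{X=Y=0}=\frac{(-1)^{n+m}}{n!\,m!}\sum_{a=1}^n\binom na\mu^{n-a}Q_{a,\,m+1-n}, \tag{29}
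$$
where
$$
Q_{n,k}=q_{n,\,n-1+k}=\int du\,e^{ku}\eta(u)^n,\qquad n\ge1,\quad k\ge0 . \tag{30}
$$
At fixed $k=m+1-n$ the relation (29) is triangular. The hair is therefore equivalent to the set of numbers $Q_{n,k}$. It is measured in the limit $X,Y\to0$, where the scattering takes place arbitrarily far out at weak coupling.

An ordinary moment argument cannot recover $\eta$ from these numbers. The zeros of $1/\Gamma(w)$ in (3) give $Q_{1,k}=0$ for every $k\ge0$ and every pulse, so the linear moments carry no information at all.

Nor is the whole third-order tower enough. If $s_a$ and $s_b$ have disjoint supports, (24) assigns the same charges $q_m$ to $s_a+s_b$ and $s_a-s_b$. All orders together, however, are enough, with room to spare.

*Fix any $n_0\ge1$ and $k_0\ge0$. Two pulses with the same $Q_{n,k}$ for all $n\ge n_0$ and $k\ge k_0$ are identical.*

The idea is to use the nonlinearity to cut off the tails. Let $\eta$ and $\eta'$ be the two profiles. They are continuous, they tend to zero as $u\to\pm\infty$, and they take values in some interval $[-B,B]$. Also $e^{ku}|\eta|^{n_0}$ and $e^{ku}|\eta'|^{n_0}$ are integrable for every $k\ge0$.

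Let $f$ be continuous on $[-B,B]$ and vanish near zero. By the Weierstrass theorem, $f(t)/t^{n_0}$ is a uniform limit of polynomials. Equality of the charges then implies
$$
\int du\,e^{ku}\big[f(\eta(u))-f(\eta'(u))\big]=0,\qquad k\ge k_0 .
$$
Because $f$ vanishes near zero, the bracket has compact support in $u$. On that support, polynomials in $e^u$ are dense among continuous functions, so the bracket vanishes identically.

Such functions $f$ separate the points of $[-B,B]$. Hence $\eta=\eta'$, and inverting (9) gives $s=s'$. This proves the statement.

Taking the second pulse to be zero, we see that every nonzero pulse has nonvanishing charges with $n$ and $k$ both arbitrarily large. No pulse has hair that consists of a mass and finitely many corrections.

## 7. Comparison with Field Theory

For a probe that comes entirely after the pulse, the tachyon-graviton-dilaton action gives the two terms in (1) [1,5]. Since $q_2>0$, it is never exact.

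The other terms in (25) have the same form as the gravitational one. Introduce fields $B_m(x^-)$ that vanish before the pulse arrives, and let them obey
$$
\begin{aligned}
\partial_-B_m&=2e^{(m-1)x^-}\big[\partial_-(\partial_-+1)\cdots(\partial_-+m-1)S_+\big]^2,\\
\partial_+\partial_-S&=\frac12\sum_m\frac{(-1)^m}{m!^2}\,e^{2x^+-(m+1)x^-}B_m\,S .
\end{aligned} \tag{31}
$$
Behind the pulse $B_m=q_m$, and the Born approximation for the probe reproduces (25) term by term. Each higher field thus has its own Gauss law, with a local positive source. By Section 5 the sum over $m$ is only asymptotic.

Beyond third order the charges act on one another. Fix a pulse $s_1$, and delay a second pulse $s_2$ by a time $T$. The delay replaces $h_2(y)$ by $e^{-T}h_2(e^{-T}y)$. Let $c^{(d)}_b$ be the Taylor coefficients of $h_2^d$ for the delayed pulse. Expanding $(h_1+h_2)^n$ in (27) and applying Taylor's theorem gives
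$$
q_{n,m}[s_1+s_2]=q_{n,m}[s_2]+\sum_{a=2}^n\binom na\sum_{b<L}c_b^{(n-a)}\,q_{a,m+b}[s_1]+O(e^{-LT}) \tag{32}
$$
for every $L\ge1$. There is no term with $a=1$, because $q_{1,m}=0$.

The double sum is the transform of the charges of $s_1$ under the area-preserving map $(y,p)\to(y,p+h_2(y))$, with $h_2$ replaced by its Taylor series. So the outer shell transports the interior charges and then adds its own. This is the integrated form of a nonabelian Gauss law.

In the mixed terms of (32), the outer shell enters only through its one-particle moments. The exterior field therefore contains no term proportional to $M_1M_2$, although the nonlinearity of dilaton gravity might have suggested one.

The result of Section 4 is also stronger than locality alone would require. In a local theory, the wave that an early probe reflects from the background must cross the later shell. It could be delayed there by an amount that depends on the energy flux. No such term occurs in the early-time expansion, in any genus. At lowest order this reflects the vanishing of the bulk amplitude with two tachyons of each chirality [2], whose spacetime meaning was examined in [6].

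## 8. Conclusions

The two terms of [1] begin a divergent expansion of a simple kernel, the inverse area of a triangle. At higher orders the triangle becomes a polygon. The polygon inequality sets a sharp limit of $2\ln(N-1)$ on the separation at which an early tachyon can interact directly with later ones, and this limit holds in every genus. In the other direction the interaction has long range, and its static and decaying parts determine the source.

Several ingredients are old. The momentum-space amplitudes are those of [2,7,8]. The Bessel form (16) and the role of the $W_\infty$ charges are from [3,4], and the relation between Bessel integrals and polygons is classical [11]. The results we believe to be new are the sharp range and its persistence in all genera, the bounds and divergence in Section 5, and the uniqueness statement of Section 6.

Ellis, Mavromatos and Nanopoulos [13] proposed that $W_\infty$ hair retains the information in two-dimensional black holes, and that scattering can measure it. Section 6 proves a statement of this kind for classical tachyon pulses. It does not address black holes.

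The delay $2\ln\omega$ of Section 5 is the logarithmic delay of the leg factor noted in [6]. It resembles the longitudinal spreading of strings discussed in [14], though we have not established a relation. Yoneya [15] pointed out that positive-frequency wave packets have tails that mask the bulk amplitudes. We avoid this difficulty by using expectation values in coherent states, whose real profiles can have compact support.

There are three limitations. Section 4 holds genus by genus and says nothing about nonperturbative effects. Sections 5 to 7 concern classical scattering, and for pulses that cross the barrier they describe the sum of tree amplitudes, leaving the consistency problem of [3] untouched. Finally, we have not constructed the complete local Lagrangian envisaged in [1]. Any such Lagrangian must reproduce (14) and (32), and the divergence of (25) shows that its tower of exterior fields cannot simply be summed term by term.
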